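\documentclass[12pt]{iopart}

\usepackage{amsfonts}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Quantum Langevin equation with shot noise]
{Quantum Langevin equation with shot noise and its relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a Markovian Langevin equation can bring a quantum
particle in an anharmonic potential to the exact Gibbs state, and how
long this takes. We first show that classical Gaussian white noise cannot
do so when the potential grows faster than quadratically, unless the
dissipation increases faster than every power of the energy. We then use
shot noise instead. The resulting equation has linear friction, preserves
the commutation relations, is completely positive, and thermalizes from
every initial state. For every smooth convex confining potential we
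determine its relaxation time up to numerical factors, at all values of
the friction, the temperature and Planck's constant, and in any dimension.
No upper bound on the curvature of the potential is required. Explicit
rates are also obtained for potentials with several wells.
\end{abstract}

\maketitle

%--------------------------------------------------------------------
\section{Introduction}

A Langevin equation describes a heat bath by a friction force and a random
force. If the description is sound, the particle must end in the Gibbs
state, and one should be able to tell how long it takes to get there.
For a classical particle both points are well understood. In particular,
the dependence of the relaxation rate on the friction is known for convex
potentials \cite{cao,luwang,eberle}.

In the quantum case most explicit results concern the harmonic oscillator
\cite{senitzky,lindblad,bedeaux}. Equations of the Caldeira-Leggett type
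\cite{caldeira} can be made completely positive, and then relax
exponentially for perturbations of the harmonic potential \cite{arnold},
but their stationary state is in general not the Gibbs state. Grabert and
\"Ottinger \cite{grabert,ottinger} keep the Gibbs state at the price of an
equation that is nonlinear in the density operator.

De Oliveira \cite{oliveira2020,oliveira2016} proposed to keep a scalar
white noise of strength $\Gamma=2m\gamma/\beta$, where $\gamma$ is the
friction constant and $\beta=1/k_BT$, and to adjust the dissipative force.
His choice can be written as
\beq
F = \gamma\int_0^1 e^{s\beta{\cal H}}\,p\,e^{-s\beta{\cal H}}\,ds .
\label{force}
\eeq
It makes the Gibbs state formally stationary, from which he concluded that
the particle thermalizes for any potential and any friction. The approach
to equilibrium was verified for the covariances of the harmonic oscillator.
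In his equation $x$ and $p$ are not Hermitian, their commutation relation
is lost out of equilibrium, and the associated master equation is not of
the Lindblad form \cite{koide}.

Lindblad equations with an exact Gibbs state are provided by the quantum
Gibbs samplers \cite{chen,ding}, which have recently been extended to
Schr\"odinger operators \cite{galkowski,becker1}. Spectral gaps have been
proved for quadratic Hamiltonians, for functions of the number operator,
and for finite-rank or small perturbations of the oscillator
\cite{becker1,becker2}. An optimal rate is known for a Lindblad equation
whose stationary state is the pure state built from the classical Gibbs
density \cite{witten}. We know of no earlier determination of the time
needed to reach the quantum Gibbs state for general convex potentials.

Here we obtain two results. The first is an obstruction. If the potential
grows like $|x|^\alpha$ with $\alpha>2$, the force (\ref{force}) is not
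defined even on the ground state, and no dissipation that is polynomially
bounded in the energy can balance a classical Gaussian white noise.

The second and main result is that the program of \cite{oliveira2020} can
be completed with shot noise. We construct a Langevin equation with
friction force $-\gamma p$, Hermitian and canonical $x$ and $p$, and a
completely positive evolution that thermalizes for every smooth confining
potential. For \emph{every convex potential} in this class its relaxation
time $\tau$ obeys
\beq
\frac{1}{4\gamma}\left(1+\frac{1}{\Omega^2t_0^2}\right)
\le \tau \le
\frac{45}{\gamma}\left(1+\frac{1}{\Omega^2t_0^2}\right),
\qquad
t_0^2=\frac1{\gamma^2}+\frac{\beta^2\hbar^2}{8}.
\label{main}
\eeq
Here $\beta m\Omega^2$ is the Poincar\'e constant of the equilibrium
distribution of positions. The inequalities hold for all $\gamma$, $\beta$
and $\hbar$ and in every dimension. If $\nabla^2V\ge m\omega^2$, the
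distance to equilibrium decays at least at the rate
\beq
\frac{\gamma\omega^2}{3(4\omega^2+\gamma^2)},
\label{rate}
\eeq
which contains neither the temperature nor $\hbar$ and equals $\omega/12$
at $\gamma=2\omega$. We also extend (\ref{rate}) to nonconvex potentials.

Several ingredients are known. The collision that we use is one step of
White's algorithm of minimally entangled typical thermal states
\cite{white}, or equivalently a position measurement followed by the Petz
recovery map \cite{petz}. Real-time evolution was added to that algorithm
in \cite{goto}. Testing against the solution of an elliptic equation is a
standard device in hypocoercivity \cite{dms}, a theory extended to
Lindblad equations in \cite{fang,lilu}. The convexity argument follows
Brascamp and Lieb \cite{bl}. The new step is inequality (\ref{fourth}),
which replaces the classical fourth-moment sum rule without any expansion
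in $\hbar$.

Section 2 recalls the classical equations. Section 3 contains the
obstruction and the new equation, and section 4 derives the relaxation
time. Section 5 compares the bounds with the exact solution for the
harmonic oscillator.

%--------------------------------------------------------------------
\section{Classical stochastic equation}

Throughout the paper $x\in\mathbb{R}^d$ and
\beq
{\cal H}=\frac{p^2}{2m}+V(x),
\eeq
where $V$ is smooth and confining, meaning that $V\ge c|x|^\eta-C$ for
some $c,\eta>0$. As $d$ is arbitrary, systems of distinguishable particles
are included. The classical Langevin equation is
\beq
\frac{dx}{dt}=\frac pm, \qquad
\frac{dp}{dt}=-\nabla V-\gamma p+{\mathfrak F},
\label{classical}
\eeq
with $\la{\mathfrak F}\ra=0$ and
$\la{\mathfrak F}_i(t){\mathfrak F}_j(t')\ra=\Gamma\delta_{ij}\delta(t-t')$.

These conditions do not require the noise to be Gaussian. Suppose that, at
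the times of a Poisson process of rate $\gamma$, the momentum is replaced
by a new value $p'$ drawn from the Maxwell distribution $M$
\cite{andersen}. The mean jump is $-p$, which gives the friction
$-\gamma p$. What remains is a shot noise of zero mean. In equilibrium it
is delta correlated with strength
$\gamma\la(p'_i-p_i)(p'_j-p_j)\ra=\Gamma\delta_{ij}$. Thus
(\ref{classical}) holds again, and the probability density obeys
\beq
\frac{\partial\rho}{\partial t}
=\{{\cal H},\rho\}+\gamma\left(M(p)\int\rho(x,p')\,dp'-\rho\right).
\label{bgk}
\eeq
For convex $V$, under mild technical conditions, both kinds of noise give
a relaxation time at most of order $1/\gamma+\gamma/\Omega^2$
\cite{cao,luwang}, with $\Omega$ computed from the density $e^{-\beta V}$.
In quantum mechanics the two kinds of noise behave differently.

%--------------------------------------------------------------------
\section{Quantum stochastic equation}

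Let $e_j$ be real orthonormal eigenfunctions of ${\cal H}$, with energies
$E_j$ and ground state $e_0>0$. Matrix elements refer to this basis. The
Gibbs state is $\rho_0=e^{-\beta{\cal H}}/Z$, and its eigenvalues are
$r_j$. We write
\beq
G=\rho_0^{1/2}, \qquad n(x)=\rho_0(x,x)=\int G(x,y)^2\,dy .
\eeq
The kernel $G(x,y)$ is symmetric, smooth and positive (Appendix A).

%------------------------------------------------
\subsection{Gaussian white noise}

Suppose that for some $\alpha>2$ and $c,C>0$
\beq
c|x|^\alpha-C\le V(x)\le C(1+|x|^\alpha).
\label{super}
\eeq
This covers every confining anharmonic polynomial in one dimension. By a
theorem of Davies and Simon \cite[section 6]{davies}, such potentials are
intrinsically ultracontractive: for each $\varepsilon>0$ there is a
constant $C_\varepsilon$ with
\beq
e^{-\varepsilon{\cal H}}(x,y)\le C_\varepsilon\,e_0(x)e_0(y).
\label{iu}
\eeq
Every function in the range of $e^{-\varepsilon{\cal H}}$ is therefore
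bounded by a multiple of $e_0$. The function $xe_0$, where in this
subsection $x$ denotes one Cartesian coordinate, is not so bounded. Hence
\beq
\sum_j e^{\varepsilon E_j}|x_{j0}|^2=\infty
\qquad \mbox{for every } \varepsilon>0 .
\label{diverge}
\eeq
The matrix elements of (\ref{force}) are
$F_{jk}=(i\Gamma/2\hbar)(e^{\beta(E_j-E_k)}-1)x_{jk}$. By (\ref{diverge}),
$\sum_j|F_{j0}|^2=\infty$, so $Fe_0$ is not a vector of the Hilbert space.

The difficulty is not confined to this choice of $F$. A classical Gaussian
white noise force along $x$ adds the term
$-(\Gamma/2\hbar^2)[x,[x,\rho]]$ to the master equation. The populations
then evolve as
\beq
\frac{d\rho_{jj}}{dt}
=\frac{\Gamma}{\hbar^2}\left[(x\rho x)_{jj}-{\rm Re}\,(x^2\rho)_{jj}\right]+R_j ,
\label{pop}
\eeq
where $R_j$ collects all other effects. We call the dissipation
polynomially bounded if, when $\rho=\rho_0$, there are $C$ and $N$ such
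that
\beq
R_j\ge -C(1+|E_j|)^N r_j^{1/2}.
\label{tempered}
\eeq
This holds for additional Lindblad operators $L_a$ with
$\sum_a\|L_ae_j\|^2$ polynomially bounded in $E_j$, because then
$R_j\ge-r_j\sum_a\|L_ae_j\|^2$. It also holds if the friction adds to
$d\psi/dt$ any term $b$ with $\la\|b\|^2\ra<\infty$, because the
Cauchy-Schwarz inequality gives $|R_j|\le2r_j^{1/2}\la\|b\|^2\ra^{1/2}$.
The term $b$ may be nonlinear, may depend on the past, and may couple the
particle to a bath.

Assume (\ref{tempered}) and suppose that $\rho_0$ is stationary. We have
$(x\rho_0x)_{jj}\ge r_0|x_{j0}|^2$, and $(x^2)_{jj}\le C(1+|E_j|)$ by
(\ref{super}). Equation (\ref{pop}) then gives
\beq
|x_{j0}|^2\le C'(1+|E_j|)^{N+1}e^{-\beta E_j/2},
\eeq
which contradicts (\ref{diverge}) for $\varepsilon=\beta/4$. We conclude
that \emph{for the potentials (\ref{super}), no polynomially bounded
dissipation makes the Gibbs state stationary in the presence of a
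classical Gaussian white noise force.}

The noise fills the high levels faster than such a dissipation can empty
them. For the harmonic oscillator $xe_0$ is an eigenfunction and
(\ref{diverge}) fails. The argument does not exclude colored or
operator-valued noise.

%------------------------------------------------
\subsection{Evolution of the density operator}

We now construct the quantum counterpart of (\ref{bgk}). For each point
$y$ define the real normalized wave function
\beq
\psi_y(x)=G(x,y)/\sqrt{n(y)} .
\eeq
At the times of a Poisson process of rate $\gamma$, the particle meets a
fresh probe, which has coordinate $y$ and is in a fixed real state $\chi$.
The collision swaps the states of particle and probe. It then applies to
the particle, for each $y$, the reflection that takes $\chi$ to $\psi_y$.
This is a unitary operator ${\cal U}$, and it sends $\phi(x)\chi(y)$ to
$\psi_y(x)\phi(y)$. Between collisions the particle evolves with
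${\cal H}$. Every realization is unitary, so $x(t)$ and $p(t)$ are
Hermitian and obey the canonical commutation relations at all times.

Tracing out the probe gives the channel
\beq
\Phi(\rho)=\int\rho(y,y)\,|\psi_y\ra\la\psi_y|\,dy
=G\,\frac{\rho(y,y)}{n(y)}\,G ,
\label{channel}
\eeq
where the middle factor acts by multiplication. Averaging over the
collision times gives
\beq
\frac{\partial\rho}{\partial t}
=-\frac i\hbar[{\cal H},\rho]+\gamma\left(\Phi(\rho)-\rho\right).
\label{master}
\eeq
The last term is bounded in trace norm. The Dyson series therefore defines
a unique solution for every initial state, and the evolution is completely
positive and trace preserving.

The dual map $\Phi^\dagger$ sends an observable $O$ to the function
$y\mapsto\la\psi_y|O|\psi_y\ra$ of the position. Since $\psi_y$ is real,
$\Phi^\dagger(p)=0$. Separating each jump into its mean and a remainder,
as in section 2, we find the Langevin equation
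\beq
\frac{dx}{dt}=\frac pm+\gamma\left(\Phi^\dagger(x)-x\right)+{\mathfrak V},
\qquad
\frac{dp}{dt}=-\nabla V-\gamma p+{\mathfrak F}.
\label{langevin}
\eeq
The noises have zero mean and are delta correlated. The strength of
${\mathfrak F}$ is $\gamma$ times the mean square of the jump
${\cal U}^\dagger p\,{\cal U}-p$, which is
$\gamma\la\Phi^\dagger(p_ip_j)+p_ip_j\ra$. In the Gibbs state, which is
shown below to be invariant under $\Phi$, this gives the
fluctuation-dissipation relation
\beq
\la{\mathfrak F}_i(t){\mathfrak F}_j(t')\ra=2\gamma\la p_ip_j\ra\,\delta(t-t').
\label{fdr}
\eeq
A random velocity also appears in \cite{bedeaux}. Here it comes from jumps
of the position, which by (\ref{jump}) below are at most of the order of
the thermal wavelength. Transport over longer distances is left to the
Hamiltonian motion and to repeated collisions. The proofs that follow use
only (\ref{master}).

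%------------------------------------------------
\subsection{Thermodynamic equilibrium}

By (\ref{channel}), $\Phi(\rho_0)=G^2=\rho_0$, so the Gibbs state is
stationary. To study the approach to it we write
\beq
\rho=G^{1/2}\Psi G^{1/2}, \qquad \|\rho\|_*=\|\Psi\|_2 ,
\label{norm}
\eeq
where $\|\Psi\|_2$ is the Hilbert-Schmidt norm. The quantity
$\|\rho-\rho_0\|_*^2$ is a quantum $\chi^2$ divergence \cite{temme}.
H\"older's inequality gives $\|\rho\|_1\le\|\rho\|_*$. The Gibbs state
corresponds to $\Psi=G$, and traceless operators correspond to $\Psi$
orthogonal to $G$.

For functions of the position we use the norm $\|f\|^2=\int|f|^2n\,dx$ and
the corresponding scalar product and mean. Define $Kf=G^{1/2}fG^{1/2}$.
Then
\beq
\|f\|^2-\|Kf\|_2^2=\frac12\int\!\!\int G(x,y)^2|f(x)-f(y)|^2\,dx\,dy .
\label{dirichlet}
\eeq
So $K$ is a contraction, and it preserves the norm only on constants. Its
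adjoint is $K^*\Psi=\rho(y,y)/n(y)$, with $K1=G$ and $K^*G=1$. In terms of
$\Psi$ the channel (\ref{channel}) is $KK^*$, and (\ref{master}) becomes
\beq
\frac{d\Psi}{dt}=-B\Psi, \qquad B=\gamma(1-KK^*)-A .
\eeq
Here $A$ is the skew-adjoint operator
$(A\Psi)_{jk}=-i\nu_{jk}\Psi_{jk}$, with $\nu_{jk}=(E_j-E_k)/\hbar$.

From now on $B$ is restricted to the orthogonal complement of $G$. On this
space it generates a contraction semigroup, and $W=1-KK^*$ is positive and
injective. We have
\beq
\frac{d}{dt}\|\Psi\|_2^2=-2\gamma\|W^{1/2}\Psi\|_2^2 .
\label{htheorem}
\eeq
For fixed $\Xi$, the function $\la W^{1/2}\Xi,\Psi(t)\ra$ is thus square
integrable in $t$. It is also uniformly continuous, so it tends to zero.
The range of $W^{1/2}$ is dense, and therefore $\Psi(t)\to0$ weakly.

It follows that all matrix elements of $\rho(t)$ tend to those of $\rho_0$
whenever $\|\rho(0)\|_*<\infty$. For density operators, weak convergence
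to a density operator implies convergence in trace norm \cite{simon}. The
states with finitely many nonzero matrix elements are dense, and the
evolution contracts the trace norm. Hence
\emph{$\|\rho(t)-\rho_0\|_1\to0$ for every initial state, every smooth
confining potential and every $\gamma>0$.}

%--------------------------------------------------------------------
\section{Relaxation time}

We define the relaxation time by
\beq
\tau=\int_0^\infty\|e^{-tB}\|\,dt .
\eeq
The integrand is the largest possible ratio of $\|\rho(t)-\rho_0\|_*$ to
its initial value.

%------------------------------------------------
\subsection{Reduction to the positions}

For an even function $w(\nu)\ge0$ and functions $f$, $u$ of the position,
let
\beq
Q_w(f,u)=\sum_{jk}\frac{r_j+r_k}{2}\,w(\nu_{jk})\,\overline{f_{jk}}\,u_{jk},
\qquad Q_w(f)=Q_w(f,f).
\eeq
The $e_j$ are real, so $f_{jk}=f_{kj}$ and $Q_1(f)=\|f\|^2$. We abbreviate
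$z=\beta\hbar\nu/2$. For $\nu=\nu_{jk}$,
\beq
\sqrt{r_jr_k}=\frac{r_j+r_k}{2\cosh z}, \qquad
r_k-r_j=(r_j+r_k)\tanh z .
\label{kms}
\eeq

For real $\kappa$ put $R_\kappa=(\gamma-i\kappa-A)^{-1}$, whose norm is at
most $1/\gamma$, and $P_\kappa=\gamma K^*R_\kappa K$. The operator $P_0$
is the transition operator for the positions found at successive
collisions. It is self-adjoint because $f_{jk}=f_{kj}$, and by (\ref{kms})
\beq
\la f,(1-P_0)f\ra=Q_\theta(f), \qquad
\theta(\nu)=1-\frac{\gamma^2}{(\gamma^2+\nu^2)\cosh z}.
\label{theta}
\eeq
Let $\delta\le1$ be the infimum of $Q_\theta(f)/\|f\|^2$ over functions of
zero mean. We show that $\delta$ determines $\tau$.

In ${\rm Re}\la f,P_\kappa f\ra$ the factor $\gamma^2/(\gamma^2+\nu^2)$ is
replaced by the average of $\gamma^2/(\gamma^2+(\nu\pm\kappa)^2)$ over the
two signs, again because $f_{jk}=f_{kj}$. One of the numbers
$|\nu\pm\kappa|$ is at least $|\nu|$. The average is therefore at most
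$\frac12+\frac12\gamma^2/(\gamma^2+\nu^2)$, and for $f$ of zero mean
\beq
{\rm Re}\la f,(1-P_\kappa)f\ra\ge\frac12Q_\theta(f)\ge\frac\delta2\|f\|^2 .
\label{half}
\eeq

Suppose that $\delta>0$ and $(B-i\kappa)\Psi=\Xi$. The function
$f=K^*\Psi$ has zero mean, and
\beq
\Psi=R_\kappa\Xi+\gamma R_\kappa Kf, \qquad (1-P_\kappa)f=K^*R_\kappa\Xi .
\eeq
The second equation and (\ref{half}) give
$\|f\|\le2\|\Xi\|_2/\gamma\delta$. The first then gives
$\|\Psi\|_2\le3\|\Xi\|_2/\gamma\delta$.

We now use a theorem of Wei \cite[Theorem 1.3]{wei}. It states that if
$e^{-tB}$ is a contraction semigroup on a Hilbert space, and
$\|(B-i\kappa)\Psi\|\ge\mu\|\Psi\|$ for all real $\kappa$ and all $\Psi$
in the domain of $B$, then $\|e^{-tB}\|\le e^{\pi/2-\mu t}$. Consequently
\beq
\|\rho(t)-\rho_0\|_1\le\|\rho(t)-\rho_0\|_*
\le e^{\pi/2-\gamma\delta t/3}\,\|\rho(0)-\rho_0\|_* .
\label{decay}
\eeq

Conversely, suppose that $\tau<\infty$, so that
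$\|\Psi\|_2\le\tau\|B\Psi\|_2$. For $f$ of zero mean take
$\Psi=\gamma R_0Kf$. Then $K^*\Psi=P_0f$ and $B\Psi=\gamma K(1-P_0)f$,
whence $\|P_0f\|\le\gamma\tau\|(1-P_0)f\|$. Approximate eigenvectors of
$P_0$ at $1-\delta$ give $1-\delta\le\gamma\tau\delta$. Moreover
(\ref{htheorem}) implies $\|e^{-tB}\|\ge e^{-\gamma t}$, so
$\delta\le\gamma\tau\delta$. Adding these two inequalities, and
integrating (\ref{decay}), we obtain for every potential
\beq
\frac1{2\gamma\delta}\le\tau\le\frac{15}{\gamma\delta}.
\label{taudelta}
\eeq

%------------------------------------------------
\subsection{Sum rules}

To estimate $\delta$ we introduce the Poincar\'e constant of $n$ and the
associated frequency,
\beq
\lambda=\inf_u\frac{\|\nabla u\|^2}{\|u-\la u\ra\|^2}, \qquad
\Omega^2=\frac{\lambda}{\beta m}.
\eeq
Here and below $u$ is real, smooth and compactly supported. It suffices to
consider real $f$, since $Q_w(f)$ is the sum of its values on the real and
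imaginary parts. We also need the operator
$Lu=\nabla\cdot(n\nabla u)/n$ and the weight
\beq
g(\nu)=\nu^2\,\frac{\tanh z}{z}.
\eeq

By (\ref{kms}) and the symmetry of the matrix elements,
\beq
Q_g(f,u)=\frac{2}{\beta\hbar^2}\sum_kr_k\la fe_k|[{\cal H},u]e_k\ra .
\eeq
We insert
$[{\cal H},u]=-(\hbar^2/2m)(\Delta u+2\nabla u\cdot\nabla)$ and use
$\sum_kr_ke_k^2=n$. The result is the familiar $f$-sum rule
\beq
Q_g(f,u)=-\frac{\la f,Lu\ra}{\beta m}, \qquad
Q_g(u)=\frac{\|\nabla u\|^2}{\beta m}.
\label{sum1}
\eeq

For the second sum rule consider the conditional distribution
$G(x,y)^2dy/n(x)$. Its score $S$ and its Fisher information matrix $I$ are
\beq
S=\nabla_x\ln\frac{G(x,y)^2}{n(x)}, \qquad
I(x)=\int S\otimes S\;\frac{G(x,y)^2}{n(x)}\,dy .
\eeq
The score has zero conditional mean. The kernel of $[{\cal H},u]G$ is
$-(\hbar^2/2m)\,G\,(Lu+\nabla u\cdot S)$, and
$Q_{\nu^2}(u)=\|[{\cal H},u]G\|_2^2/\hbar^2$. Therefore
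\beq
Q_{\nu^2}(u)=\frac{\hbar^2}{4m^2}
\left(\|Lu\|^2+\la\nabla u,I\,\nabla u\ra\right).
\label{sum2}
\eeq

For a free particle $I=4m/\beta\hbar^2$. Let $J\in[0,\infty]$ be the least
constant such that
\beq
I(x)\le\frac{4m}{\beta\hbar^2}+J \qquad\mbox{for all } x .
\eeq
In the difference $Q_{\nu^2}-Q_g$, which is a quantum variance in the
sense of \cite{frerot}, the free-particle term of (\ref{sum2}) cancels
exactly against (\ref{sum1}). By inequality (\ref{elem2}) of Appendix A,
$g^2\le12(\nu^2-g)/\beta^2\hbar^2$. Thus
\beq
Q_{g^2}(u)\le\frac{3}{\beta^2m^2}\left(\|Lu\|^2+J\|\nabla u\|^2\right).
\label{fourth}
\eeq
Planck's constant no longer appears explicitly on the right-hand side.

Appendix A also shows that, with $t_0$ defined in (\ref{main}),
\beq
\frac{t_0^2g}{1+t_0^2g}\le\theta\le t_0^2g .
\label{compare}
\eeq
Adding a constant to $u$ does not change $Q_\theta(u)$. The upper bound in
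(\ref{compare}) and the sum rule (\ref{sum1}) therefore give
$\delta\le\Omega^2t_0^2$. Taking $\gamma=\infty$ in the same two relations
and using (\ref{dirichlet}), we also find
\beq
\int\!\!\int G(x,y)^2(x_i-y_i)^2\,dx\,dy\le\frac{\beta\hbar^2}{4m},
\label{jump}
\eeq
by approximating $x_i$ with cutoffs and applying Fatou's lemma. This is
the bound on the jumps of the position announced above.

For the opposite estimate on $\delta$, assume $\lambda>0$ and $J<\infty$.
The lower bound in (\ref{compare}) gives $g^2/\theta\le g/t_0^2+g^2$ for
$\nu\ne0$, and terms with $\nu=0$ do not contribute to $Q_g$. By
(\ref{sum1}) and the Cauchy-Schwarz inequality,
\beq
\la f,Lu\ra^2\le\beta^2m^2\,Q_\theta(f)
\left(\frac{Q_g(u)}{t_0^2}+Q_{g^2}(u)\right).
\eeq
The identity $\|\nabla u\|^2=-\la u-\la u\ra,Lu\ra$ implies
$\|\nabla u\|^2\le\|Lu\|^2/\lambda$. With (\ref{sum1}) and (\ref{fourth})
we get
\beq
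\la f,Lu\ra^2\le Q_\theta(f)
\left(\frac1{\Omega^2t_0^2}+3+\frac{3J}\lambda\right)\|Lu\|^2 .
\eeq
The functions $Lu$ are dense among those of zero mean (Appendix A), so we
may let $Lu\to f$. We have thus shown that, \emph{for every potential,}
\beq
\max\left\{1,\frac1{\Omega^2t_0^2}\right\}\le\frac1\delta
\le\frac1{\Omega^2t_0^2}+3+\frac{3J}{\lambda}.
\label{delta}
\eeq
The argument remains valid for $\gamma=\infty$. In that case $Q_\theta$ is
the form (\ref{dirichlet}), and we denote its gap by $\delta_\infty$.
Clearly $\delta\ge\delta_\infty$.

%------------------------------------------------
\subsection{Convex potentials}

Suppose that $\nabla^2V\ge m\omega^2$, and put $\zeta=\beta\hbar\omega/2$.
We allow $\omega=0$, and also $\omega=i\omega_b$ provided that
$\beta\hbar\omega_b<\pi$. In Appendix B we prove that
\beq
-\nabla_y^2\ln G\ge a=\frac{m\omega}{\hbar}\coth\zeta, \qquad
\|\nabla_x\nabla_y\ln G\|\le c=\frac{m\omega}{\hbar\sinh\zeta}.
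\label{kernel}
\eeq
We use the inequality of Brascamp and Lieb \cite{bl} in the following
form. If a probability density $e^{-U}$ has $\nabla^2U\ge D>0$, then
\beq
{\rm Var}\,h\le\la|\nabla h|^2\ra/D .
\label{BL}
\eeq

By (\ref{kernel}), the conditional distribution of $y$ satisfies this
hypothesis with $D=2a$. The component of $S$ along any unit vector has a
$y$-gradient of length at most $2c$. Hence
\beq
I(x)\le\frac{2c^2}{a}
=\frac{4m}{\beta\hbar^2}\,\frac{\beta\hbar\omega}{\sinh\beta\hbar\omega}.
\label{fisher}
\eeq
In particular, $J=0$ for every convex potential. Equations
(\ref{taudelta}) and (\ref{delta}) then give the main result (\ref{main}).
They also give the asymptotically exact relation
$\delta/\Omega^2t_0^2\to1$ as $\Omega t_0\to0$, uniformly over all convex
potentials.

Next, $-\nabla^2\ln n$ equals the conditional mean of $-2\nabla_x^2\ln G$
minus $I$. By (\ref{kernel}), (\ref{fisher}) and the symmetry of $G$,
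\beq
-\nabla^2\ln n\ge2a-\frac{2c^2}a=\frac{2m\omega}{\hbar}\tanh\zeta .
\label{logconcave}
\eeq
For convex $V$ the density $n$ is thus log-concave, and so $\lambda>0$
\cite{bobkov}. In one dimension
$1/(12\sigma^2)\le\lambda\le1/\sigma^2$, where $\sigma^2$ is the variance
of $n$ \cite{bobkov}. There the relaxation time is fixed, up to numerical
factors, by the equilibrium variance of the position.

For $\omega>0$, (\ref{logconcave}) and (\ref{BL}) give
\beq
\frac1{\Omega^2}\le\frac{\zeta\coth\zeta}{\omega^2}
\le\frac1{\omega^2}+\frac{\beta^2\hbar^2}{12}.
\label{omega}
\eeq
Since $1/t_0^2$ is smaller than both $\gamma^2$ and $8/\beta^2\hbar^2$,
equation (\ref{delta}) yields $1/\delta\le4+\gamma^2/\omega^2$. Inserting
this in (\ref{decay}) proves (\ref{rate}).

%------------------------------------------------
\subsection{Nonconvex potentials}

Let $V=V_0+V_1$, where $V_0$ is smooth and convex and $0\le V_1\le h$, and
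suppose that $\nabla^2V\ge-m\omega_b^2$. The quartic double well is an
example. We denote by $\Omega_0$ the frequency belonging to $V_0$.

By the Feynman-Kac formula, the ratio of the densities $G(x,y)^2$ for $V$
and for $V_0$ lies between two constants whose quotient is $e^{\beta h}$.
The same is then true of their marginals $n$. Comparing the quadratic
forms and the variances, as in \cite{holley}, we see that $\lambda$ and
$\delta_\infty$ are at least $e^{-\beta h}$ times their values for $V_0$.
Applying (\ref{delta}) to $V_0$ with $\gamma=\infty$, we get
\beq
\frac1\delta\le\frac1{\delta_\infty}
\le e^{\beta h}\left(3+\frac{8}{\beta^2\hbar^2\Omega_0^2}\right).
\label{cold}
\eeq

If $\beta\hbar\omega_b\le\pi/2$ we can also use (\ref{fisher}) with
$\omega=i\omega_b$. The function $(s/\sin s-1)/s^2$ increases on
$(0,\pi/2]$ and is less than $1/4$ at $\pi/2$. Hence
$J\le\beta m\omega_b^2$, and (\ref{delta}) gives
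$1/\delta\le3+(\gamma^2+3\omega_b^2)/\Omega^2$. If instead
$\beta\hbar\omega_b>\pi/2$, then $8/\beta^2\hbar^2<4\omega_b^2$. In both
cases, therefore,
\beq
\frac1\delta\le e^{\beta h}\left(3+\frac1{\Omega_0^2}
\min\left\{\frac8{\beta^2\hbar^2},\;\gamma^2+4\omega_b^2\right\}\right).
\eeq
When $\nabla^2V_0\ge m\omega^2>0$ we combine this with (\ref{omega}). The
rate in (\ref{decay}) then satisfies
\beq
\frac{\gamma\delta}{3}\ge
\frac{\gamma\omega^2\,e^{-\beta h}}{3(4\omega^2+4\omega_b^2+\gamma^2)},
\label{arrhenius}
\eeq
\emph{for all temperatures and all values of $\hbar$.}

Finally we return to the potentials (\ref{super}), for which Gaussian
noise fails, and make no convexity assumption. The kernel of $K^*K$ with
respect to $n$ is $G(x,y)^2/n(x)n(y)$. It is bounded, by (\ref{iu}) and
$n\ge r_0e_0^2$. So $K^*K$ is compact. Its eigenvalue $1$ is simple by
(\ref{dirichlet}), and thus $\delta\ge\delta_\infty>0$.

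The kernel of $e^{-i{\cal H}t/\hbar}G=G^{1/2}e^{-i{\cal H}t/\hbar}G^{1/2}$
is bounded in modulus by $\sqrt{G(x,x)G(y,y)}$, and hence by
$Ce_0(x)e_0(y)$. The position density after one collision and any period
of free evolution is then at most $C'n$, whatever the initial state. After
the second collision the state is $GfG$ with $0\le f\le C'$, and its norm
(\ref{norm}) is at most $C'$. We condition on the time of this collision,
which has density $\gamma^2te^{-\gamma t}$, and apply (\ref{decay})
afterwards. Since $\gamma\delta/3<\gamma$, we find
\beq
\|\rho(t)-\rho_0\|_1\le C''e^{-\gamma\delta t/3},
\eeq
with a constant $C''$ that is \emph{the same for all initial states.}

%--------------------------------------------------------------------
\section{Harmonic oscillator}

\subsection{Equilibrium}

Let $d=1$ and $V=m\omega^2x^2/2$. By Mehler's formula both relations
(\ref{kernel}) are equalities, and $\psi_y^2$ is a Gaussian centered at
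$y/\cosh\zeta$. The density $n$ is Gaussian, and
$\Omega^2=\omega^2\tanh\zeta/\zeta$. Equation (\ref{langevin}) becomes
\beq
\frac{dx}{dt}=\frac pm-\gamma\left(1-\frac1{\cosh\zeta}\right)x+{\mathfrak V},
\qquad
\frac{dp}{dt}=-m\omega^2x-\gamma p+{\mathfrak F}.
\eeq
The noise strength (\ref{fdr}) is $m\gamma\hbar\omega\coth\zeta$. It is
proportional to the Planck function, as in Senitzky's treatment
\cite{senitzky}, and it tends to $\Gamma$ as $\hbar\to0$.

%------------------------------------------------
\subsection{Time dependent solution}

In equilibrium, the positions found at two successive collisions a time
$t$ apart are jointly Gaussian, with correlation coefficient
$\cos\omega t/\cosh\zeta$. The Hermite polynomials therefore diagonalize
$P_0$. The eigenvalues are the averages of $(\cos\omega t/\cosh\zeta)^k$
with the weight $\gamma e^{-\gamma t}$. Among those with $k\ge1$ the
largest has $k=1$ or $k=2$, so
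\beq
1-\delta=\max\left\{\frac{\gamma^2}{(\gamma^2+\omega^2)\cosh\zeta},\;
\frac{\gamma^2+2\omega^2}{(\gamma^2+4\omega^2)\cosh^2\zeta}\right\}.
\eeq
As $\hbar\to0$, $1/\delta$ tends to the larger of $1+\gamma^2/\omega^2$
and $2+\gamma^2/2\omega^2$. The general upper bound (\ref{delta}) tends to
$3+\gamma^2/\omega^2$, which exceeds the exact value by at most $2$. As
$T\to0$, $\delta\to1$, and the relaxation time is of order $1/\gamma$.

%--------------------------------------------------------------------
\section{Conclusion}

For potentials that grow faster than quadratically, a classical Gaussian
white noise cannot be balanced by any polynomially bounded dissipation,
and the force (\ref{force}) is not defined on the ground state. With shot
noise the aim of \cite{oliveira2020} is attained. The particle thermalizes
for every smooth confining potential and every friction, while the
friction remains linear and the commutation relations and complete
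positivity are kept.

For convex potentials the relaxation time is given by (\ref{main}). When
$\beta\hbar\gamma\le1$ it has the classical form
$1/\gamma+\gamma/\Omega^2$, with $\Omega$ computed from the quantum
distribution of positions. At larger friction the jumps of the position
take over the transport. For potentials with several wells, the Arrhenius
bound (\ref{arrhenius}) holds uniformly in $\hbar$.

The construction has some limitations. Its classical counterpart is the
collision equation (\ref{bgk}) and not the Fokker-Planck-Kramers equation.
The relation $dx/dt=p/m$ is modified by jumps of the size (\ref{jump}).
The collision is defined through $e^{-\beta{\cal H}/2}$, so our bounds
concern the physical time and not the cost of simulating the equation.
Identical particles and magnetic fields, for which the arguments based on
the positivity and log-concavity of $G$ do not apply as they stand, remain
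to be treated.

%--------------------------------------------------------------------
\appendix

%--------------------------------------------------------------------
\section{}

We collect here the regularity properties and the elementary inequalities
used in the text.

The growth of $V$ makes ${\rm Tr}\,e^{-s{\cal H}}$ finite for all $s>0$.
The operator $e^{-s{\cal H}}$ maps $L^2$ boundedly into the domain of every
power of ${\cal H}$. By elliptic regularity and local Sobolev embedding,
$x\mapsto e^{-s{\cal H}}(x,\cdot)$ is a smooth function with values in
$L^2$. Hence $G$ and $n$ are smooth and $I(x)$ is finite. The integral
defining $n$, and the series $n=\sum_kr_ke_k^2$, may be differentiated
under the integral and summation signs. Positivity of $G$ follows from the
Feynman-Kac formula. The sums leading to (\ref{sum1}) converge absolutely,
because $Q_1(f)$ and $Q_{\nu^2}(u)$ are finite.

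Suppose that a real $f$ with $\|f\|<\infty$ is orthogonal to all $Lu$.
Then $f$ is smooth and $Lf=0$. Multiplying by $\xi^2f$, where $\xi$ is a
compactly supported cutoff, and integrating by parts, we get
$\|\xi\nabla f\|\le2\|f\nabla\xi\|$. We let $\xi\to1$ with
$\sup|\nabla\xi|\to0$ and conclude that $f$ is constant. The functions
$Lu$ are therefore dense among those of zero mean.

To prove (\ref{compare}), note that
\beq
t_0^2g=\frac{\nu^2}{\gamma^2}\frac{\tanh z}{z}+\frac z2\tanh z .
\eeq
For the upper bound we write
\beq
\theta=\frac{\nu^2}{(\gamma^2+\nu^2)\cosh z}+1-\frac1{\cosh z}.
\eeq
The first term is at most $(\nu^2/\gamma^2)\tanh z/z$, since
$\sinh z/z\ge1$. The rest equals $\tanh(z/2)\tanh z$, which is at most
$(z/2)\tanh z$. For the lower bound we write $\theta=X/(1+X)$, where
\beq
X=\frac{\nu^2}{\gamma^2}\cosh z+\cosh z-1
\ge\frac{\nu^2}{\gamma^2}+\frac{z^2}2\ge t_0^2g .
\eeq

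Finally, let $v=\tanh z$ with $z>0$. Since $2k+1\le3^k$,
\beq
z=\sum_{k\ge0}\frac{v^{2k+1}}{2k+1}\ge\frac{v}{1-v^2/3}.
\eeq
This says that $\tanh^2z\le3(1-\tanh z/z)$. Multiplying by
$4\nu^2/\beta^2\hbar^2$, we obtain
\beq
g^2\le\frac{12}{\beta^2\hbar^2}(\nu^2-g).
\label{elem2}
\eeq

%--------------------------------------------------------------------
\section{}

We prove (\ref{kernel}) by discretizing the imaginary time. The first of
the two inequalities is essentially contained in \cite{bl}, and the same
induction gives the second.

Let $\varepsilon=\beta/2N$ and $b=m/\hbar^2\varepsilon$. Define
$U_1(x,y)=b|x-y|^2/2$ and
\beq
e^{-U_{k+1}(x,y)}=\int
\exp\left(-U_k(x,w)-\varepsilon V(w)-\frac b2|w-y|^2\right)dw .
\label{recursion}
\eeq
Up to an additive constant, $U_N$ converges pointwise to $-\ln G$. This
follows from the Feynman-Kac formula and dominated convergence, as $V$ is
continuous and bounded below.

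Define the numbers $v_k$ by $v_0=0$, $v_1=1$ and
\beq
v_{k+1}-2v_k+v_{k-1}=(\varepsilon\hbar\omega)^2v_k .
\eeq
Then $v_k=\sinh k\vartheta/\sinh\vartheta$, where
$2\sinh(\vartheta/2)=\varepsilon\hbar\omega$, so that
$N\vartheta\to\zeta$. For $\omega=0$ we have $v_k=k$. Under our conditions
on $\omega$, the numbers $v_1,\ldots,v_N$ are positive when $N$ is large.
We claim that for $1\le k\le N$
\beq
\nabla_y^2U_k\ge a_k=b\left(1-\frac{v_{k-1}}{v_k}\right), \qquad
\|\nabla_x\nabla_yU_k\|\le c_k=\frac b{v_k}.
\label{induction}
\eeq

This is true for $k=1$. Assume it for some $k<N$. After normalization, the
integrand of (\ref{recursion}) is a probability density in $w$ that
satisfies the hypothesis of (\ref{BL}) with
\beq
D=a_k+\varepsilon m\omega^2+b=b\,\frac{v_{k+1}}{v_k}.
\eeq
Differentiating (\ref{recursion}), we find
\beq
\nabla_y^2U_{k+1}=b-b^2\,{\rm Cov}(w,w), \qquad
\nabla_x\nabla_yU_{k+1}=b\,{\rm Cov}(\nabla_xU_k,w).
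\eeq
By (\ref{BL}), the component of $w$ along any unit vector has variance at
most $1/D$. The component of $\nabla_xU_k$ along any unit vector has
variance at most $c_k^2/D$. The first matrix is thus at least
$b-b^2/D=a_{k+1}$. By the Cauchy-Schwarz inequality, the second has norm
at most $bc_k/D=c_{k+1}$. This proves (\ref{induction}).

As $N\to\infty$, $a_N\to a$ and $c_N\to c$. The first inequality in
(\ref{induction}) says that $U_N(x,y)-a_N|y|^2/2$ is convex in $y$. The
second says that
\beq
|U_N(x,y)-U_N(x',y)-U_N(x,y')+U_N(x',y')|\le c_N|x-x'|\,|y-y'| .
\eeq
Both properties survive pointwise limits. Since $\ln G$ is smooth, they
give (\ref{kernel}).

%--------------------------------------------------------------------
\end{document}
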